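# Minimax estimation of mixed semimartingales with arbitrary volatility

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mixed semimartingale is the sum of a continuous Itô semimartingale and a correlated fractional process with Hurst parameter $H$. Chong, Delerue and Mies estimated $H$ and the three integrated (co)volatilities from $n$ observations at optimal rates, assuming that volatility is as regular as a semimartingale. We remove this assumption entirely. For any predictable, locally bounded volatility, we obtain feasible central limit theorems in which $n$ is replaced by $n(\log\log n/\log n)^3$. The resulting rates are minimax optimal over every Hölder class of exponent $\alpha<\min(\frac12,1-H)$, while nothing is lost for all other exponents. We also determine the optimal rates at the critical values $H=\frac14$ and $H=\frac34$.

## 1. Introduction

Extending the mixed fractional Brownian motion of Cheridito [4], Chong, Delerue and Mies [6] studied *mixed semimartingales*

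$$Y_t=Y_0+\int_0^t a_s\,ds+\int_0^t\sigma_s\,dB_s+\int_0^t g(t-s)(\rho_s\,dB_s+\rho'_s\,dB'_s).\tag{1.1}$$

Here $B$ and $B'$ are independent Brownian motions, $H\in(0,1)\setminus\{\frac12\}$, and $g(t)=K_H^{-1}t^{H-1/2}+g_0(t)$ for a smooth $g_0$ and a normalizing constant $K_H$. From the observations $Y_{i/n}$, $0\le i\le n$, one wants to estimate $H$ and

$$C=\int_0^1\sigma_s^2\,ds,\qquad \Lambda=\int_0^1\sigma_s\rho_s\,ds,\qquad \Pi=\int_0^1(\rho_s^2+\rho_s'^2)\,ds.$$

For $H\ne\frac14,\frac34$, the main theorem of [6] gives central limit theorems (CLTs) at the rates of Table 1 with $\delta=1/n$. It requires the volatility of the dominant component to be essentially an Itô semimartingale, and the other volatility to be $\frac12$-Hölder in probability. Rough volatility [8] is thus excluded, although it is conjectured in [6] that the CLTs extend to it. We determine what is possible at every level of regularity, including none.

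**Theorem 1.1.** *Let $\alpha_H=\min(\frac12,1-H)$. Over the class of bounded $\alpha$-Hölder volatilities, where $\alpha=0$ means that no continuity is assumed, the minimax rates are those of Table 1 with*

$$\delta=\frac1n\quad\text{if }\alpha\ge\alpha_H,\qquad\qquad \delta=\frac1n\Big(\frac{\log n}{\log\log n}\Big)^3\quad\text{if }0\le\alpha<\alpha_H.\tag{1.2}$$

*In the second case, every rate that tends to zero is attained by an estimator that satisfies a feasible CLT for all predictable, locally bounded volatilities.*

**Table 1.** Minimax rates. The rate 1 means that no consistent estimator exists.

| Parameter | $H<\frac12$ | $H>\frac12$ |
|---|---|---|
| $H$ | $\delta^{1/2}$ | $\delta^{1-H}$ |
| $C$ | $\delta^{2H-1/2}$ if $H>\frac14$; $(\log n)^{-1/2}$ if $H=\frac14$; $1$ if $H<\frac14$ | $\delta^{1/2}$ |
| $\Lambda$ | $\delta^{H}$ | $\delta^{1-H}\log n$ |
| $\Pi$ | $\delta^{1/2}\log n$ | $\delta^{3/2-2H}$ if $H<\frac34$; $(\log n)^{-1/2}$ if $H=\frac34$; $1$ if $H>\frac34$ |

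The precise statements are Theorems 3.1, 3.2 and 4.1 and Corollary 3.3. The loss in (1.2) comes from aliasing. The fractional kernel weights the different parts of a sampling interval unequally, so volatility that oscillates at the sampling frequency biases realized variances. We remove this bias by Richardson extrapolation of order $N\asymp\log n/\log\log n$, which needs lags of order $N^3$. Conversely, we construct oscillations that hide a change of the parameters up to lags of order $N^3$.

The closest earlier results are [6] and, for uncorrelated components and $H<\frac12$, [5]. Both assume semimartingale-type volatility. For constant volatility and independent components, [16] identifies the thresholds $\frac14$ and $\frac34$, [7, 13] construct estimators, and [2] establishes local asymptotic normality. The case $H=\frac34$ is treated in [3] for a growing time horizon. The lower bounds with $\delta=1/n$ are due to [6], for a version of the model with stationary increments.

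Several of our tools have precedents. Realized variances at many lags are combined in [17]. Well-conditioned extrapolation with rounded, almost quadratically spaced nodes appears in [12]. Nondiagonal rate matrices occur in [1, 6, 13]. Lower bounds from volatility oscillating on the grid, or from a nuisance component that mimics the signal, are found in [14] and [10], respectively.

We do not determine sharp constants, and our tuning constants are not optimized for practical use. The least favorable volatilities depend on $n$. Hence we refute the conjecture of [6] as a uniform statement over Hölder balls with $\alpha<\alpha_H$, but not for any particular stochastic volatility model.

Section 2 gives a CLT for extrapolated realized variances, Section 3 constructs the estimators, and Section 4 states the minimax theorem. Sections 5 and 6 contain the proofs. We write $\lesssim$ for inequality up to a constant, and set $x_+^d=0$ for $x\le0$.

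## 2. Central limit theorem for extrapolated realized variances

We work on a filtered probability space satisfying the usual conditions, on which $(B,B')$ is a two-dimensional Brownian motion. Let

$$d=H-\tfrac12,\qquad h=H\wedge\tfrac12,\qquad K_H^2=\int_0^\infty(x^d-(x-1)_+^d)^2dx.$$

**Assumption (V).** In (1.1), $g_0\in C^1[0,1]$ with $g_0(0)=0$, and $a,\sigma,\rho,\rho'$ are predictable and locally bounded.

Write $c=\sigma^2$, $\lambda=\sigma\rho$, $\varpi=\rho^2+\rho'^2$ and $(\Theta_0,\Theta_1,\Theta_2)=(C,\Lambda,\Pi)$. Put $k_*=2$ and $\mathfrak m=\varpi$ if $d<0$, and $k_*=1$ and $\mathfrak m=c$ if $d>0$. Further, let

$$Q=\int_0^1\mathfrak m_s^2\,ds,\qquad \varepsilon(\tau)=\tau^{2h-1/2}=\tau^{k_*d+\alpha_H},\qquad \Gamma_h(y)=\tfrac12\big(|y+1|^{2h}-2|y|^{2h}+|y-1|^{2h}\big).$$

The realized variance at lag $r$ is

$$V_r=\frac1r\sum_{i=1}^n(Y_{i/n}-Y_{(i-r)_+/n})^2 .$$

By Lemma 5.1 below, $V_r$ equals $f(r/n)+A_r$ up to fluctuations of order $\varepsilon(r/n)$. The signal is

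$$f(\tau)=\sum_{k=0}^2\Theta_ke_k(d,\tau),\qquad e_0=1,\quad e_1(d,\tau)=\frac{2\tau^d}{(d+1)K_{d+1/2}},\quad e_2(d,\tau)=\tau^{2d}.$$

The aliasing term is

$$A_r=\frac1r\int_0^1\Big\{2K_H^{-1}n^{-d}p_r(-ns)\lambda_s+K_H^{-2}n^{-2d}q_r(-ns)\varpi_s\Big\}ds,\tag{2.1}$$

where $p_r$ and $q_r$ are the 1-periodic functions of mean zero given for $v\in(0,1]$ by

$$p_r(v)=\sum_{j=0}^{r-1}(j+v)^d-\frac{r^{d+1}}{d+1},\qquad q_r(v)=\sum_{j\ge0}\big((j+v)^d-(j+v-r)_+^d\big)^2-K_H^2r^{2d+1}.$$

We now construct weights that cancel $A_r$. For a large absolute constant $b\in\mathbb N$, let

$$N=\lceil4\log n/\log\log n\rceil,\qquad L=bN^3,\qquad \delta_n=L/n.$$

Let $(t_j)=(1,2,3,4,5,6,9,16,25,\dots)$ enumerate the squares together with $2,3,5,6$. For $1\le j\le2N+1$, put

$$r_j=\lceil L/t_j\rceil,\qquad x_j=r_j/L,\qquad \ell_j=\prod_{i\ne j}\frac{r_j}{r_j-r_i}.$$

The $\ell_j$ are the Lagrange weights for extrapolating from the nodes $1/r_j$ to $0$. For $1/N\le|\eta|\le\frac12$, $\kappa\in\{0,\eta\}$ and $m\in\mathbb Z\setminus\{0\}$, define

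$$G^\eta_{m,\kappa}(y)=y\int_0^\infty t^\kappa e^{-t}\Big(1+\frac{\mathrm i\,ty}{2\pi m}\Big)^\eta dt .$$

Let $w(\eta)$ be the vector closest to $\ell$ in Euclidean norm such that

$$\sum_jw_j(\eta)F(1/r_j)=F(0)\tag{2.2}$$

for all polynomials $F$ of degree at most $N$ and all $F=G^\eta_{m,\kappa}$ with $|m|\le N^{1/3}$.

**Proposition 2.1.** *For large $b$ and $n$, the vector $w(\eta)$ exists, is real and is continuously differentiable in $\eta$. Uniformly in $\eta$,*

$$|w_j(\eta)|+|w_j'(\eta)|\lesssim t_j^{-3},\qquad w_j(\eta)\to w_j^\infty:=\prod_{i\ne j}(1-t_j/t_i)^{-1},\qquad \Big|\sum_jw_j(\eta)G^\eta_{m,\kappa}(1/r_j)\Big|\lesssim|m|^{-N}.$$

For a function $F$ of the variable $x$, define $\mathcal L_n^\eta F\in\mathbb R^4$ by

$$(\mathcal L_n^\eta F)_k=\sum_jw_j(\eta)x_j^{-\eta}\big[2F(2^{k+1}x_j)-F(2^kx_j)\big],\qquad k=0,1,2,3.$$

Define $\mathcal L^\eta$ in the same way, with $(w_j^\infty,1/t_j)_{j\ge1}$ in place of $(w_j(\eta),x_j)$.

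**Theorem 2.2.** *Under Assumption (V), stably in law,*

$$\varepsilon(\delta_n)^{-1}\mathcal L_n^d\big[V_{Lx}-f(\delta_nx)\big]\longrightarrow\sqrt Q\,\mathcal N(0,\mathcal C),$$

*where the normal vector is independent of the original probability space and*

$$\mathcal C=2\int_{\mathbb R}\mathcal K(u)\mathcal K(u)^Tdu,\qquad \mathcal K(u)=\mathcal L^d\big[x^{2h-1}\Gamma_h(u/x)\big].$$

*The matrix $\mathcal C$ is positive definite.*

## 3. Semiparametric estimation under arbitrary volatility

We estimate $(d,\Theta)$ by solving the four equations

$$\mathcal L_n^\eta\Big[V_{Lx}-\sum_{k=0}^2\theta_ke_k(\eta,\delta_nx)\Big]=0.\tag{3.1}$$

With $\mathbf v(y)=(1,y,y^2,y^3)^T$, the vector $\mathcal L_n^\eta[x^z]$ is a multiple of $\mathbf v(2^z)$. Eliminating $\theta$ therefore leads to the scalar function

$$\Psi_n(\eta)=\det\big(\mathbf v(1),\mathbf v(2^\eta),\mathbf v(4^\eta),\mathcal L_n^\eta[V_{Lx}]\big).$$

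To select a root, let $\tilde\beta=\log_2|(V_{4L}-V_{2L})/(V_{2L}-V_L)|$. Put $\tilde d=\tilde\beta$ if $\tilde\beta>0$ and $\tilde d=\tilde\beta/2$ otherwise. Let $\hat d$ be a zero of $\Psi_n$ closest to $\tilde d$, let $\hat H=\hat d+\frac12$, and let $\hat\Theta$ solve the linear system (3.1) with $\eta=\hat d$. If any step fails, the estimators are defined arbitrarily. No knowledge of the range of $H$ is used.

**Theorem 3.1.** *Suppose that Assumption (V) holds and that $\Theta_{k_*}\neq0$ almost surely. The matrix $E$ with columns $\mathcal L^d[\partial_de_{k_*}],\mathcal L^d[e_0],\mathcal L^d[e_1],\mathcal L^d[e_2]$ is invertible and, stably in law,*

$$\begin{pmatrix}\delta_n^{-\alpha_H}\Theta_{k_*}(\hat H-H)\\[3pt] \Big(\dfrac{\delta_n^{kd}}{\varepsilon(\delta_n)}\big[\hat\Theta_k-\Theta_k-k\Theta_k(\hat H-H)\log\delta_n^{-1}\big]\Big)_{k=0,1,2}\end{pmatrix}\longrightarrow\sqrt Q\,\mathcal N(0,\mathcal V(H)),\tag{3.2}$$

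*where $\mathcal V(H)=E^{-1}\mathcal C(E^{-1})^T$.*

The logarithmic term in (3.2) is negligible for $k\ne k_*$ and determines the rate of $\hat\Theta_{k_*}$. This gives the polynomial entries of Table 1 with $\delta=\delta_n$. The condition $\Theta_{k_*}\ne0$ is the identification condition of [6, Theorem 3.1].

At the critical values, we average over many scales. Let $\mathcal J_n$ be the set of powers of $2$ in $[n^{3/4},n^{7/8}]$, so that $|\mathcal J_n|\asymp\log n$. For $k\in\{0,2\}$, put

$$\check\Theta_k=\frac1{|\mathcal J_n|}\sum_{r\in\mathcal J_n}(r/n)^{-k\hat d}\Big(V_r-\sum_{l\ne k}\hat\Theta_le_l(\hat d,r/n)\Big).$$

**Theorem 3.2.** *Under the assumptions of Theorem 3.1, let $(H,k)=(\frac14,0)$ or $(\frac34,2)$. Then $|\mathcal J_n|^{1/2}(\check\Theta_k-\Theta_k)\to\sqrt Q\,\mathcal N(0,s^2)$ stably in law, where*

$$s^2=2\sum_{j\in\mathbb Z}2^{-j/2}\int_{\mathbb R}\Gamma_h(u)\Gamma_h(2^{-j}u)\,du\in(0,\infty).$$

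**Corollary 3.3.** *Under the assumptions of Theorem 3.1, with $\hat h=\hat H\wedge\frac12$,*

$$\tfrac13n^{4\hat h-1}\sum_{i=1}^n(Y_{i/n}-Y_{(i-1)/n})^4\to Q\qquad\text{and}\qquad\mathcal V(\hat H)\to\mathcal V(H)$$

*in probability. Hence the CLTs above can be studentized.*

## 4. Statistical lower bounds

Fix $H\ne\frac12$, $\alpha\in[0,1]$ and $R\ge2$. Let $\mathcal P_n$ be the class of all models satisfying Assumption (V) such that:

- the Hurst parameter is within $1/\log n$ of $H$;
- $|a|,|\sigma|,|\rho|,|\rho'|,|g_0'|\le R$ and $|\Lambda|\ge1/R$;
- if $\alpha>0$, then $\mathbb E|\xi_t-\xi_s|\le R|t-s|^\alpha$ for $\xi=\sigma,\rho,\rho'$.

**Theorem 4.1.** *Let $\theta$ be one of the four parameters, and let $\varrho_n$ be its entry in Table 1, with $\delta$ from (1.2). There are estimators $\hat\theta_n$ and a constant $\kappa_0>0$ such that*

$$\lim_{x\to\infty}\limsup_{n\to\infty}\sup_{\mathbb P\in\mathcal P_n}\mathbb P(|\hat\theta_n-\theta|>x\varrho_n)=0,$$

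$$\liminf_{n\to\infty}\inf_{\tilde\theta_n}\sup_{\mathbb P\in\mathcal P_n}\mathbb P(|\tilde\theta_n-\theta|\ge\kappa_0\varrho_n)\ge\tfrac13 .$$

*The infimum is over all estimators. The lower bound already holds for deterministic volatilities and $a=g_0=0$.*

In particular, if $H>\frac12$ and $\alpha<1-H$, even $C$ cannot be estimated at rate $n^{-1/2}$, although the martingale dominates the increments.

## 5. Proof of the results in Sections 2 and 3

Let $M^0=\int\sigma\,dB$ and $M^1=\int\rho\,dB+\int\rho'dB'$. Put $M=M^1$ if $d<0$ and $M=M^0$ if $d>0$, so that $d\langle M\rangle_t=\mathfrak m_t\,dt$.

By localization, we may assume that the coefficients are bounded, arguing on the event $\{\Theta_{k_*}\neq0\}$ where necessary. The contribution of $g_0$ is a drift with density $\int_0^tg_0'(t-s)\,dM^1_s$. We therefore take $g_0=0$ and $\sup_t\mathbb Ea_t^2<\infty$.

For even $\mathcal K\in L^2(\mathbb R)$, define

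$$Z(\mathcal K)=2\int_0^1\!\!\int_0^s\mathcal K(s-u)\,dM_u\,dM_s+2\cdot\mathbf 1_{\{d>0\}}\int_0^1a_s\int_0^1\mathcal K(s-u)\,dM_u\,ds .$$

By Itô's isometry, $\mathbb E|Z(\mathcal K)|\lesssim\|\mathcal K\|_2$. Let $\mathcal K_\tau=\tau^{-1/2}\Gamma_h(\cdot/\tau)$ and $\gamma=h\wedge|d|$.

**Lemma 5.1.** *For $\tau=r/n\le1$,*

$$V_r=f(\tau)+A_r+\varepsilon(\tau)\big(Z(\mathcal K_\tau)+\mathrm{rem}_r\big),\qquad \mathbb E|\mathrm{rem}_r|\lesssim r^{-\gamma}+\tau^\gamma,\qquad |A_r|\lesssim\tau^{k_*d}r^{-2h}.$$

*Under the Hölder condition of Section 4, $\mathbb E|A_r|\lesssim n^{-\alpha}\tau^{k_*d}r^{-2h}$.*

*Proof.* Let $\varphi_0=\mathbf 1_{(0,1]}$, $\varphi_1(x)=K_H^{-1}(x_+^d-(x-1)_+^d)$ and $\varphi_k^t(s)=\varphi_k((t-s)/\tau)$. The $i$th increment in $V_r$ is

$$\int_0^1\varphi_0^{i/n}a\,ds+\sum_{k=0}^1\tau^{kd}\int_0^1\varphi_k^{i/n}dM^k .$$

Put $\mathcal K^{kl}=r^{-1}\sum_{i\le n}\varphi_k^{i/n}\otimes\varphi_l^{i/n}$. By Itô's formula, $V_r$ is the sum of

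$$\sum_{k,l}\tau^{(k+l)d}\Big\{\int_0^1\mathcal K^{kl}(s,s)\,d\langle M^k,M^l\rangle_s+2\int_0^1\!\!\int_0^s\mathcal K^{kl}(s,u)\,dM^l_u\,dM^k_s\Big\},$$

the cross terms $2\tau^{ld}\int_0^1 a_s\int_0^1\mathcal K^{0l}(s,u)\,dM^l_u\,ds$, and a pure drift term of size $O(\tau)$ in $L^1$.

In the bracket terms, extending the sum to all $i\ge1$ gives exactly $f(\tau)+A_r$. The error in doing so is bounded by a constant times

$$\sum_{k,l}\tau^{(k+l)d}\int_0^\infty(x\tau\wedge1)|\varphi_k\varphi_l|(x)\,dx\lesssim\tau^{2h}=\varepsilon(\tau)\tau^{1/2}.$$

Next, let $\mathsf G_k$ be the Gram matrix of $(\varphi_k^{i/n})_{i\le n}$ in $L^2(\mathbb R)$. Its entries are $\tau\Gamma_{1/2}((i-j)/r)$ for $k=0$ and $\tau\Gamma_H((i-j)/r)$ for $k=1$, where $|\Gamma_H(y)|\lesssim(1+|y|)^{2d-1}$. Thus

$$\|\mathcal K^{kl}\|_2^2\le r^{-2}\operatorname{tr}(\mathsf G_k\mathsf G_l)\lesssim\tau,$$

except when $k=l=1$ and $d>0$, where the bound $\tau^{1-2d}$ holds. Consequently, all stochastic integral terms are $O(\varepsilon(\tau)\tau^{|d|})$ in $L^1$, except those with the dominant kernel. This kernel is $\mathcal K^*=\mathcal K^{11}$ if $d<0$ and $\mathcal K^*=\mathcal K^{00}$ if $d>0$.

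Let $\varphi$ and $\mathsf G$ be the corresponding function and Gram matrix. For $s,u\in[0,1]$,

$$\Gamma_h\Big(\frac{s-u}\tau\Big)=\frac1r\sum_{i\le n}\int_0^1\varphi^{(i-v)/n}(s)\varphi^{(i-v)/n}(u)\,dv+\frac1\tau\int_1^\infty\varphi^t(s)\varphi^t(u)\,dt .$$

The last term has $L^2$-norm at most $\tau\int x\varphi(x)^2dx\lesssim\tau$. Since $\|\mathsf G\|_{\rm op}\lesssim\tau r$, we have

$$\Big\|r^{-1}\sum_{i\le n}\varphi^{(i-v)/n}\otimes\chi^{i/n}\Big\|_2^2\lesssim\tau\|\chi\|_2^2\qquad\text{for }\chi\in L^2(\mathbb R).$$

Applying this to $\chi=\varphi-\varphi(\cdot-v/r)$, whose norm is $O(r^{-h})$, gives

$$\|\tau^{-1/2}\mathcal K^*-\mathcal K_\tau(s-u)\|_{L^2([0,1]^2)}\lesssim r^{-h}+\tau^{1/2}.$$

This proves the expansion.

Finally, $p_r$ and $q_r$ are errors of Riemann sums of piecewise monotone functions. Treating the unit intervals next to the singularities separately gives $\|p_r\|_{L^1(0,1)}\lesssim r^{d\vee0}$ and $\|q_r\|_{L^1(0,1)}\lesssim r^{2d\vee0}$, hence the bound on $A_r$. In the Hölder case, first subtract from $\lambda$ and $\varpi$ their values at the left endpoint of each sampling interval. ∎

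**Lemma 5.2.** *Let $\mathcal K_n:\mathbb R\to\mathbb R^q$ be even, with $\int\mathcal K_n\mathcal K_n^T\to\Sigma$ and $\int_{|u|>\epsilon}|\mathcal K_n|^2\to0$ for every $\epsilon>0$. Then $Z(\mathcal K_n)\to\sqrt Q\,\mathcal N(0,2\Sigma)$ stably in law.*

*Proof.* Consider the processes

$$X_s=\int_0^s\mathcal K_n(s-u)\,dM_u,\qquad \bar X_s=\int_0^1\mathcal K_n(s-u)\,dM_u,\qquad U_s=X_sX_s^T-\int_0^s(\mathcal K_n\mathcal K_n^T)(s-u)\mathfrak m_u\,du.$$

Each has the form $\int\zeta(s,u)\,dM_u$ with $\|\zeta(s,u)\|_{L^2(\Omega)}\lesssim|\mathcal K_n(s-u)|$. They are therefore bounded in $L^2(\Omega\times[0,1])$, and their integrals over $[0,t]$ have $L^2$-norm $O(\|\mathcal K_n\|_{L^1[-1,1]})\to0$. By approximation with step processes, their time integrals against any fixed element of $L^2(\Omega\times[0,1])$ tend to zero in probability. This removes the drift part of $Z(\mathcal K_n)$.

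It also shows that the martingale $2\int X\,dM$ has asymptotically vanishing covariation with $B$ and $B'$. Its quadratic variation is

$$4\int_0^t\!\!\int_0^s(\mathcal K_n\mathcal K_n^T)(s-u)\mathfrak m_u\mathfrak m_s\,du\,ds+o_{\mathbb P}(1)\longrightarrow2\Sigma\int_0^t\mathfrak m_s^2\,ds,$$

by continuity of translations in $L^2$. Its covariation with any bounded martingale orthogonal to $(B,B')$ is zero. For continuous martingales, these three properties imply stable convergence to a conditionally centered Gaussian martingale with the limiting quadratic variation [11, Theorem IX.7.3]. ∎

*Proof of Proposition 2.1.* Constants in $O(\cdot)$ do not depend on $b$ in this proof.

*Step 1: Lagrange weights.* We have $t_j\le4N^2$ and $|t_i-t_j|\gtrsim|i-j|(i+j)$. For large $b$, the numbers $L/t_j$ are therefore at least $2$ apart. The identity

$$\prod_{i\le P,\,i\ne p}\frac{i^2}{|i^2-p^2|}=\frac{2\,P!^2}{(P-p)!(P+p)!}\le2$$

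and the four extra nodes give $\prod_{i\ne j}|1-t_j/t_i|^{-1}\lesssim t_j^{-4}$. Rounding multiplies this product by at most

$$\exp\Big(\frac{2Nt_j}L+\frac2L\sum_{i\ne j}\frac{t_it_j}{|t_i-t_j|}\Big)\le\exp\big(O(b^{-1})\log(2t_j)\big)\le2t_j .$$

So $|\ell_j|\lesssim t_j^{-3}$. Moreover, $\ell_j\to w_j^\infty$ by dominated convergence in the product.

*Step 2: Quantitative linear independence.* We use Prony's annihilation method. Let $z_m=1/m$ for $0<|m|\le N^{1/3}$, let $D$ be the number of these points, and put $\omega_k=\prod_{l=1}^k(1+\eta/(N+l))$. We claim that any sequence $s_k=\sum_m(\beta_m+\beta_m'\omega_k)z_m^k$ satisfies

$$\max_m(|\beta_m|+|\beta_m'|)\le e^{o(N)}\max_{0\le k<D^2+D}|s_k| .\tag{5.1}$$

Let $\mathsf S$ be the shift operator and $\mathsf p(z)=\prod_m(z-z_m)=\sum_l\mathsf p_lz^l$. Then

$$\omega_k^{-1}\prod_{i=1}^D(N+k+i)\cdot(\mathsf p(\mathsf S)s)_k=\sum_m\beta_m'z_m^kP_m(k),$$

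where

$$P_m(k)=\sum_l\mathsf p_lz_m^l\prod_{1\le i\le l}(N+k+i+\eta)\prod_{l<i\le D}(N+k+i).$$

Since $\mathsf p(z_m)=0$, the polynomial $P_m$ has degree $D-1$ and leading coefficient $\eta z_m\mathsf p'(z_m)$. Applying $\mathsf p(\mathsf S)^D/(\mathsf S-z_m)$ and setting $k=0$ therefore isolates

$$\beta_m'\,\eta\,(D-1)!\,z_m^D\,\mathsf p'(z_m)^{D+1}.$$

As $|\eta|\ge1/N$ and $|\mathsf p'(z_m)|\ge N^{-D}$, this bounds $\beta_m'$ by $N^{O(D^2)}\max|s_k|$. Applying $\mathsf p(\mathsf S)/(\mathsf S-z_m)$ to $s$ then bounds $\beta_m$. Since $D^2\le4N^{2/3}$, (5.1) follows.

*Step 3: The correction is exponentially small.* Change variables to $u=bNy$. The nodes $u_j=bN/r_j$ lie in $(0,4]$ and satisfy $|u_i-u_j|\ge|t_i-t_j|/(8N^2)$. By Lagrange's formula, the Vandermonde matrix $\mathsf V=(u_j^k)_{0\le k\le2N,\,j}$ has an inverse of norm $e^{O(N)}$.

The Taylor coefficient of $y^{k+1}$ in $G^\eta_{m,\kappa}$ is $\binom\eta k\Gamma(k+\kappa+1)(\mathrm i/2\pi m)^k$. For real $\eta$, each Taylor remainder is bounded by the modulus of the first omitted term, because $|1+\mathrm ix|\ge1$ for real $x$.

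Subtract from $G^\eta_{m,\kappa}$ its Taylor polynomial of degree $N$ and divide by the coefficient of $u^{N+1}$. This leaves the constraints (2.2) unchanged and produces

$$\sum_{k=0}^{N-1}\pi_k\,\omega_k^{(\kappa)}z_m^k\,u^{N+1+k}+\mathrm{rem}(u),\qquad \pi_k=\prod_{l=1}^k\frac{\mathrm i(\eta-N-l+1)}{2\pi bN},$$

where $\omega_k^{(0)}=1$ and $\omega_k^{(\eta)}=\omega_k$. We have $(7b)^{-k}\le|\pi_k|\le b^{-k}$ for $k\le N$, and $|\mathrm{rem}(u_j)|\le e^{O(N)}b^{-N}$. The latter bound also holds for complex $|\eta|\le\frac34$, so by Cauchy's estimate it holds for $\partial_\eta\mathrm{rem}(u_j)$.

The constraints now read $\mathsf Bw=(1,0,\dots,0)^T$ with $\mathsf B=\mathsf A\mathsf V+\mathsf R$. The rows of $\mathsf A$ are the coefficient vectors of $1,u,\dots,u^N$ and of the polynomials in the last display, and $\mathsf R$ contains the remainders.

By (5.1), the smallest singular value of $\mathsf A$ is at least $e^{-N}$ for large $N$. For large $b$, that of $\mathsf B$ is therefore at least $e^{-O(N)}$. Also, $\|\mathsf B\|+\|\partial_\eta\mathsf B\|\le e^{O(N)}$. Since $\mathsf V\ell=(1,0,\dots,0)^T$, we get

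$$w=\ell-\mathsf B^*(\mathsf B\mathsf B^*)^{-1}\mathsf R\ell,\qquad |w-\ell|+|w'|\le e^{O(N)}b^{-N}\le2^{-N}.$$

The vector $w$ is real because the set of constraints is invariant under conjugation. Together with Step 1, this proves the first two assertions. For the last one, (2.2) annihilates the Taylor polynomial of degree $N$ of $G^\eta_{m,\kappa}$, and the remainder is at most $|m|^{-N}$ for $0\le y\le4/(bN)$. ∎

By Proposition 2.1, there are deterministic weights $\bar w_x\ge0$, supported in $(0,16]$, such that for all $\eta$,

$$|\mathcal L_n^\eta F|+|\partial_\eta\mathcal L_n^\eta F|\le\sum_x\bar w_x|F(x)|,\qquad\sum_x\bar w_x/x\lesssim1.\tag{5.2}$$

By dominated convergence, $\mathcal L_n^\eta F\to\mathcal L^\eta F$ whenever $F$ is continuous and $xF(x)$ is bounded on $(0,16]$.

*Proof of Theorem 2.2.* We first show that the aliasing term cancels. Put $\zeta=-2\pi\mathrm im$ with $m\ne0$. Then

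$$\int_0^1p_r(v)e^{-\zeta v}dv=\Gamma(d+1)\zeta^{-d-1}-\zeta^{-1}r^{d+1}G^d_{m,0}(1/r),$$

$$\int_0^1q_r(v)e^{-\zeta v}dv=2\Gamma(2d+1)\zeta^{-2d-1}-2\zeta^{-d-1}r^{d+1}G^d_{m,d}(1/r).$$

To see this, unfold the sums into integrals over $(0,\infty)$ and use

$$\int_0^\infty x^\kappa(x+r)^de^{-\zeta x}dx=\zeta^{-\kappa-1}r^d\int_0^\infty t^\kappa\Big(1+\frac t{\zeta r}\Big)^de^{-t}dt.$$

This identity holds for $\operatorname{Re}\zeta>0$ by analytic continuation, and we let $\zeta\to-2\pi\mathrm im$.

After division by $r$, the first terms on the right are multiples of $1/r$. They are removed by the combination $2F(2x)-F(x)$. For the second terms, note that $G^d_{m,\kappa}(y/l)=l^{-1}G^d_{lm,\kappa}(y)$ for $l\in\mathbb N$. So (2.2) and Proposition 2.1 apply at every lag $lr_j$. Summing the Fourier series gives

$$|\mathcal L_n^d[A_{Lx}]|\lesssim n^{-k_*d}L^d\sum_{|m|>N^{1/3}}|m|^{-N}\le n^{-k_*d-4/3+o(1)}=o(\varepsilon(\delta_n)).\tag{5.3}$$

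By (5.2), the remainders in Lemma 5.1 are negligible. What is left is $Z(\delta_n^{-1/2}\mathcal K^n(\cdot/\delta_n))$, where $\mathcal K^n(u)=\mathcal L_n^d[x^{2h-1}\Gamma_h(u/x)]$. Since $\mathcal K^n\to\mathcal K$ in $L^2$, Lemma 5.2 gives the limit.

The Fourier transform of $\mathcal K$ is proportional to $|\xi|^{-1-2h}\mathcal L^d[x^{-1}(1-\cos x\xi)]$. If $v^T\mathcal K=0$, uniqueness for absolutely convergent trigonometric series shows that the signed measure $v^T\mathcal L^d$ vanishes. The largest atom of the $k$th component of $\mathcal L^d$ is at $2^{k+1}$, so $v=0$. Hence $\mathcal C$ is positive definite. ∎

*Proof of Theorem 3.1.* We have

$$\mathcal L^\eta[x^z]=(2^{1+z}-1)\,\mu(\eta-z)\,\mathbf v(2^z),\qquad\mu(\theta)=\sum_jw_j^\infty t_j^\theta .$$

We claim that $\mu>0$ on $(-1,1)$. Partial fractions give

$$\sum_jw_j^\infty(1+u/t_j)^{-1}=\prod_j(1+u/t_j)^{-1}=:F(u),$$

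with $0<F(u)<1$ for $u>0$ and $\mu(0)=F(0)=1$. Furthermore, $\pi\mu(\theta)/\sin(\pi|\theta|)$ equals $\int_0^\infty u^{\theta-1}F(u)\,du$ for $0<\theta<1$, and equals $\int_0^\infty u^{\theta-1}(1-F(u))\,du$ for $-1<\theta<0$. This proves the claim.

It follows that $E$ is a confluent Vandermonde matrix at the distinct nodes $1,2^d,4^d$, multiplied by an invertible matrix. So $E$ is invertible.

By Lemma 5.1 and (5.2),

$$\sup_\eta\big(|\mathcal L_n^\eta|+|\partial_\eta\mathcal L_n^\eta|\big)\big[V_{Lx}-f(\delta_nx)\big]=O_{\mathbb P}\big(\varepsilon(\delta_n)+\delta_n^{k_*d}L^{-2h}\big)=o_{\mathbb P}(\delta_n^{k_*d}),\tag{5.4}$$

where $|\mathcal L|[F]$ stands for $|\mathcal LF|$. Lemma 5.1 also gives $\tilde\beta\to k_*d$, so $\tilde d$ is consistent.

The constant $C$ drops out of $\Psi_n$. Hence, for fixed $\eta$ near $d$,

$$\delta_n^{-k_*d}\Psi_n(\eta)\to\Theta_{k_*}\det\big(\mathbf v(1),\mathbf v(2^\eta),\mathbf v(4^\eta),\mathcal L^\eta[e_{k_*}(d,x)]\big)$$

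in probability. The limit has a simple zero at $\eta=d$. By the intermediate value theorem, any neighborhood of $d$ contains a zero of $\Psi_n$ with probability tending to one. Thus $\hat d$ is consistent, and (3.1) has a unique solution $\hat\Theta$ with probability tending to one.

Put $\Xi_k=\Theta_k\delta_n^{kd}$ and $\hat\Xi_k=\hat\Theta_k\delta_n^{k\hat d}$. Equation (3.1) reads

$$\mathcal L_n^{\hat d}\Big[\sum_k(\hat\Xi_k-\Xi_k)e_k(\hat d,x)+\sum_k\Xi_k\big(e_k(\hat d,x)-e_k(d,x)\big)\Big]=\mathcal L_n^{\hat d}\big[V_{Lx}-f(\delta_nx)\big].$$

By (5.4), replacing $\mathcal L_n^{\hat d}$ by $\mathcal L_n^d$ on the right costs $o_{\mathbb P}(\delta_n^{k_*d})(\hat d-d)$. In the second sum on the left, the term $k=0$ vanishes and the term $k=k_*$ dominates. Therefore

$$(E+o_{\mathbb P}(1))\big(\Xi_{k_*}(\hat d-d),\ \hat\Xi_0-\Xi_0,\ \hat\Xi_1-\Xi_1,\ \hat\Xi_2-\Xi_2\big)^T=\mathcal L_n^d\big[V_{Lx}-f(\delta_nx)\big].\tag{5.5}$$

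Now apply Theorem 2.2 and expand the exponential in

$$\hat\Theta_k=e^{k(\hat d-d)\log\delta_n^{-1}}\big(\Theta_k+\delta_n^{-kd}(\hat\Xi_k-\Xi_k)\big).$$

For $k\ge1$, the second-order term is $O_{\mathbb P}(\delta_n^{2\alpha_H}\log^2n)$. It is negligible because $\delta_n^{kd}/\varepsilon(\delta_n)\le\delta_n^{-\alpha_H}$. ∎

*Proof of Theorem 3.2.* Here $\varepsilon(\tau)=\tau^{kd}$. Let $\tau=r/n$ with $r\in\mathcal J_n$. By (5.5), for $l\ne k$,

$$\tau^{-kd}\big|\hat\Theta_le_l(\hat d,\tau)-\Theta_le_l(d,\tau)\big|=O_{\mathbb P}\big((r/L)^{(l-k)d}\log n\big),$$

and $(l-k)d\le-\frac14$. Also, $\tau^{-kd}|A_r|\lesssim\tau^{-\alpha_H}r^{-2h}\le n^{-1/4}$. The remainders in Lemma 5.1 and the difference $\tau^{k(d-\hat d)}-1$ are polynomially small as well. Hence

$$|\mathcal J_n|^{1/2}(\check\Theta_k-\Theta_k)=Z\Big(|\mathcal J_n|^{-1/2}\sum_{r\in\mathcal J_n}\mathcal K_{r/n}\Big)+o_{\mathbb P}(1).$$

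The inner product $\langle\mathcal K_\tau,\mathcal K_{2^j\tau}\rangle$ does not depend on $\tau$. It is $O(2^{-|j|/2})$ because $\Gamma_h\in L^1\cap L^\infty$, and it is positive by Plancherel's theorem. Lemma 5.2 completes the proof. ∎

*Proof of Corollary 3.3.* The function $\mathcal V$ is continuous by dominated convergence, and $(\hat H-H)\log n\to0$. By the Burkholder–Davis–Gundy (BDG) inequality, only the dominant part $\sqrt n\int\varphi(i-ns)\,dM_s$ of the normalized increments matters.

Let $\bar M$ be defined like $M$, with bounded predictable step processes as volatilities, and write $d\langle M-\bar M\rangle_s=\nu_s\,ds$. The BDG and Jensen inequalities give

$$\frac1n\sum_{i\le n}\mathbb E\Big(\sqrt n\int\varphi(i-ns)\,d(M-\bar M)_s\Big)^4\lesssim\int_0^1\sum_{i\in\mathbb Z}\varphi(i-ns)^2\,\mathbb E\nu_s^2\,ds\longrightarrow\int_0^1\mathbb E\nu_s^2\,ds,$$

where the limit follows from Fejér's lemma on periodic functions. The right side can be made arbitrarily small. For step volatilities, the claim follows from the ergodic theorem for fractional Gaussian noise, applied on each interval of constancy. ∎

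## 6. Proof of Theorem 4.1

### 6.1 Upper bounds

On $\mathcal P_n$ we have $|\Theta_{k_*}|\ge R^{-4}$. Apart from Lemma 5.2, the proofs of Theorems 2.2, 3.1 and 3.2 use only moment bounds that depend on $R$ and are locally uniform in $H$. Replace Lemma 5.2 by $\mathbb E|Z(\mathcal K)|\lesssim\|\mathcal K\|_2$. The same proofs then give the asserted orders in probability along every sequence of models in $\mathcal P_n$. Changing $H$ by $1/\log n$ alters the rates only by bounded factors. This settles the case $\alpha<\alpha_H$ and the critical entries. The entries $1$ are trivial.

If $\alpha\ge\alpha_H$, use the estimator of Section 3 with $L=1$ and $\mathcal L_n^\eta F=(F(1),F(2),F(4),F(8))^T$. Lemma 5.1 gives $V_r-f(r/n)=O_{\mathbb P}(\varepsilon(1/n))$ for $r\le8$. The argument leading to (5.5) then yields the rates with $\delta=1/n$.

### 6.2 Gaussian comparison

For the lower bounds, let $Y_0=a=g_0=0$. We compare two Gaussian models near $(c,\lambda,\varpi)=(1,1,2)$.

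- Under $\mathbb P_0$, the Hurst parameter is $H$ and $(c_t,\lambda_t,\varpi_t)=(1,1,2)$, except that $\psi(-nt)$ is added to $\varpi_t$ if $d<0$ and to $\lambda_t$ if $d>0$. Here $\psi$ is small, 1-periodic and has mean zero, so $\Theta=(1,1,2)$.
- Under $\mathbb P_1$, the Hurst parameter is $d'+\frac12$ and the volatilities are constant.

In both cases, $\sigma=\sqrt c$, $\rho=\lambda/\sigma$ and $\rho'=(\varpi-\rho^2)^{1/2}$.

Let $\Sigma_i$ be the covariance matrix of the increments of $n^hY$ under $\mathbb P_i$, and put $|\!|\!|S|\!|\!|=\|\Sigma_0^{-1/2}S\Sigma_0^{-1/2}\|_F$. If $|\!|\!|\Sigma_1-\Sigma_0|\!|\!|\le\frac12$, the Kullback–Leibler divergence is at most $\frac18$. By Pinsker's inequality, every test then errs with probability at least $\frac38$ under one of the two models. It therefore suffices to achieve this bound with parameters that differ by a constant multiple of $\varrho_n$ (see [15, Chapter 2]).

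Extend the volatilities periodically to negative times and start the fractional integrals at $-\infty$. The increments then become stationary. The variance of an increment over $r$ steps is $\tau(f(\tau)+A_r)$, where $\tau=r/n$. We have $\Sigma_i=\bar\Sigma_i-\Sigma_i^-$, where $\bar\Sigma_i$ is the stationary covariance matrix and $\Sigma_i^-$ is the contribution of negative times.

For an even sequence $D$ on $\mathbb Z$ with $D(0)=0$, let $\nabla^2D(r)=D(r+1)-2D(r)+D(r-1)$ and define

$$T(D)=\big(\tfrac12\nabla^2D(i-j)\big)_{i,j\le n},\qquad S_D(\xi)=\tfrac12\sum_r\nabla^2D(r)e^{\mathrm ir\xi},\qquad \|D\|_*^2=\int_{-\pi}^\pi|S_D(\xi)|^2|\xi|^{4h-2}d\xi .$$

All sequences below are specified for $r\ge1$ and extended in this way. If $D$ is the variance of increments of a process with stationary increments, then $T(D)$ is the covariance matrix of its unit increments.

Write $T_n(F)$ for the Toeplitz matrix with symbol $F$, and let $W=T_n(|\xi|^{2h-1})$. Then $W=I$ if $h=\frac12$, and $|W_{ij}|\lesssim(1+|i-j|)^{-2h}$ otherwise.

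**Lemma 6.1.**

(a) $\Sigma_0^{-1}\lesssim W$.

(b) $|\!|\!|T(D)|\!|\!|\lesssim\sqrt n\,\|D\|_*$.

(c) *If $|d'-d|$ and the uniform distance between the two functions $\varpi$ are $O(n^{-\epsilon})$ for some $\epsilon>0$, then $|\!|\!|\Sigma_1^--\Sigma_0^-|\!|\!|\to0$.*

*Proof.* We first show that $\Sigma_0\gtrsim T_n(F)$ for $F=|\xi|^{1-2h}$. The matrix $\left(\begin{smallmatrix}c&\lambda\\\lambda&\varpi\end{smallmatrix}\right)$ is uniformly positive definite, which gives the claim for $d>0$.

For $d<0$ and $x\in\mathbb R^n$, let $J(u)=\sum_ix_i\varphi_1(i-u)$. Then $x^T\Sigma_0x\gtrsim\int_0^\infty J^2$. On the other hand, $\int_{\mathbb R}J^2\gtrsim x^TT_n(F)x$, because fractional Gaussian noise has spectral density $\gtrsim F$.

Let $x(t)=x_i$ on $(i-1,i]$. For $t,w>0$,

$$\int_t^\infty(u-t)^{-d-1}J(u)\,du=\frac{\mathrm B(-d,1+d)}{K_H}\,x(t),\qquad J(-w)=\frac d{K_H}\int_0^\infty(t+w)^{d-1}x(t)\,dt .$$

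Composing these identities gives

$$J(-w)=-\frac1{\mathrm B(-d,1+d)}\int_0^\infty\Big(\frac wu\Big)^d\frac{J(u)}{u+w}\,du .$$

A nonnegative kernel $k$ that is homogeneous of degree $-1$ and satisfies $\int_0^\infty k(1,u)u^{-1/2}du<\infty$ is bounded on $L^2(0,\infty)$ [9, Theorem 319]. This applies since $|d|<\frac12$. So $\int_{-\infty}^0J^2\lesssim\int_0^\infty J^2$, which proves the claim.

For real $G$, the matrix symbol $\left(\begin{smallmatrix}F&G\\G&G^2/F\end{smallmatrix}\right)$ is positive semidefinite. Taking Schur complements gives

$$T_n(G)T_n(F)^{-1}T_n(G)\le T_n(G^2/F).$$

With $G=1$, this is (a). With $G=S_D$, it gives

$$|\!|\!|T(D)|\!|\!|^2\lesssim\operatorname{tr}\big(T_n(1/F)\,T_n(S_D^2/F)\big)=\frac n{2\pi}\int_{-\pi}^\pi(\mathrm{Fej}_n*F^{-1})\,\frac{S_D^2}F,$$

where $\mathrm{Fej}_n$ is the Fejér kernel. Since $-1<2h-1\le0$, we have $\mathrm{Fej}_n*F^{-1}\lesssim F^{-1}$. This proves (b).

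For (c), note that

$$(\Sigma_0^-)_{ij}=n^{2h-2H}\int_0^\infty\varphi_1(i+u)\varphi_1(j+u)\varpi_{-u/n}\,du,$$

and similarly for $\Sigma_1^-$. For any small $\epsilon'>0$, the $L^2(0,\infty)$-norms of $\varphi_1(i+\cdot)$ and of its derivative in $d$ are $O(i^{d-1/2+\epsilon'})$. Thus

$$|(\Sigma_1^--\Sigma_0^-)_{ij}|\lesssim n^{-\epsilon}(\log n)\,z_iz_j,\qquad z_i=n^{h-H}i^{d-1/2+\epsilon'} .$$

By (a), the norm in (c) is $\lesssim n^{-\epsilon}\log n\sum_{i,j}|W_{ij}|z_iz_j\lesssim n^{2\epsilon'-\epsilon}\log n$, which tends to zero for $\epsilon'<\epsilon/2$. ∎

### 6.3 Oscillations that mimic the parameters

From now on, $N$ is a large integer, $L=N^3$ and $x=r/L$. Let $\beta_0=\frac32$ if $h=\frac12$, and $\beta_0=1\wedge(2h+\frac12)$ otherwise.

We use the following criterion. If $-1<\beta<\beta_0$ and, in case $h<\frac12$, $D(r+1)-D(r)\to0$, then

$$|\nabla^2D(r)|\lesssim L^{-2}(1+|r|/L)^{\beta-2}\quad\Longrightarrow\quad\|D\|_*\lesssim L^{-2h-1/2}.\tag{6.1}$$

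Indeed, Parseval's identity gives $\int|S_D|^2\lesssim L^{-3}$. This covers $h=\frac12$ and the range $|\xi|>1/L$. If $h<\frac12$, the second differences sum to zero, so $|S_D(\xi)|\lesssim L^{-1}(L|\xi|)^{1-\beta}$ for $|\xi|\le1/L$, which covers the rest. The criterion is valid for every $L\ge1$.

**Lemma 6.2.** *For $d<\operatorname{Re}\beta<\beta_0$, there is a polynomial $P_\beta$ of degree less than $7N$, analytic in $\beta$, whose coefficients are $O(1)$ and for which*

$$\|x^\beta-x^dP_\beta(1/x)\|_*\lesssim L^{-2h-1/2},$$

*locally uniformly in $\beta$. The same holds for $\beta=1$ if $\frac14<h<\frac12$.*

*Proof.* Define

$$\Omega(t)=\prod_{r=1}^{2N+1}\Big(1-\frac{rt}L\Big)\prod_{j=1}^{N-1}\Big(1-\frac t{N^2\sin^2(j\pi/N)}\Big)^5 .$$

The zeros of $\Omega$ are at least $4$, and the sum of their reciprocals is $O(1)$. Hence $|\Omega(z)|\gtrsim1$ for $\operatorname{Re}z\le3$, and $|\Omega(z)|\lesssim1$ for $|z|\le3$.

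For $0<t\le N^2$, the second product equals $t^{-5}\sin^{10}(N\arcsin(\sqrt t/N))$. It follows that

$$|\Omega|+|\Omega'|+|\Omega''|\lesssim t^{-5}\qquad\text{on }[2,N^2/2].$$

Let $P_\beta$ interpolate $t^{d-\beta}$ at the zeros of $\Omega$, that is,

$$P_\beta(t)=\frac1{2\pi\mathrm i}\int\frac{\Omega(z)-\Omega(t)}{z-t}\,\frac{z^{d-\beta}}{\Omega(z)}\,dz .$$

The integral runs downward along any line $\operatorname{Re}z=\varsigma\in[1,3]$. Put

$$I_\varsigma(t)=\frac1{2\pi\mathrm i}\int_{\operatorname{Re}z=\varsigma}\frac{z^{d-\beta}\,dz}{\Omega(z)(z-t)}.$$

Cauchy's formula gives $P_\beta=-\Omega I_3$ for $|t|\le\frac52$, and $t^{d-\beta}-P_\beta=\Omega I_1$ for $t\ge2$. On these sets, $I_3$ and $I_1$ are bounded together with their first two derivatives. In particular, the coefficients of $P_\beta$ are $O(1)$.

Let $\mathcal D(x)=x^\beta-x^dP_\beta(1/x)$. The second identity shows that $\mathcal D(r/L)=0$ for $1\le r\le2N+1$, and that $|\mathcal D''|\lesssim1$ on $[2N/L,\frac12]$. The first shows that $|\mathcal D''(x)|\lesssim x^{\operatorname{Re}\beta-2}$ for $x\ge\frac12$. Now apply (6.1).

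If $\beta=1$, the last bound improves to $x^{d-2}$. Then $|S_D|\lesssim1/L$ for $D(r)=\mathcal D(r/L)$, and this suffices when $h>\frac14$. ∎

Let $\mathfrak a_r=q_r$ if $d<0$ and $\mathfrak a_r=p_r$ if $d>0$.

**Lemma 6.3.** *Let $P$ be a real polynomial of degree less than $7N$ with coefficients $O(1)$. For large $N$, there is a 1-periodic function $\psi$ with mean zero and Lipschitz constant at most $N^{50N}$ such that*

$$\Big\|\int_0^1\psi(v)\mathfrak a_r(v)\,dv-x^dP(1/x)\Big\|_*\le e^{-N}.$$

*Proof.* Let $J=7N$ and $\epsilon=N^{-4}$. Write $x^dP(1/x)=\sum_{j<J}\mathsf c_j\binom djr^{d-j}$, so that $|\mathsf c_j|\lesssim J^2N^{3J}$.

*Step 1: A moment problem.* Let $\mathcal E=\{j,\,j+d:0\le j<2J\}\cup\{2d\}$ and $I=|\mathcal E|$. Given numbers $(\mu_e)_{e\in\mathcal E}$, let $\mathsf q$ be the polynomial of degree less than $I$ with $\mathsf q(e)=\mu_e\prod_{l=2}^{I+2}(e+l)$. Expand

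$$\frac{\mathsf q(z)}{\prod_{l=2}^{I+2}(z+l)}=\sum_{l=2}^{I+2}\frac{\chi_l}{z+l},\qquad\text{and put}\qquad\chi(u)=\sum_l\chi_lu^{l-1}.$$

Then $\int_0^1\chi(u)u^e\,du=\mu_e$ and $\chi(0)=\chi(1)=0$.

The points of $\mathcal E$ are separated by $|d|\wedge(1-2|d|)$. In Lagrange's formula for $\chi_l$, the coefficient of each $\mu_e$ therefore has a numerator consisting of $2I$ factors of size $O(I)$, and a denominator of size at least $e^{-O(I)}I!(I-1)!$. So $|\chi_l|\le e^{O(N)}\max|\mu_e|$.

Now rescale to $[0,\epsilon]$. We can prescribe all moments $\int\psi(v)v^e\,dv$, $e\in\mathcal E$, of a Lipschitz function $\psi$ supported in $[0,\epsilon]$. Suppose that they vanish for $e\ge J$ and are $O(J^2N^{3J})$ otherwise. Then the Lipschitz constant is at most $e^{O(N)}N^{7J}=e^{O(N)}N^{49N}$, and

$$\int|\psi(v)|\,v^{-1/2}(2v)^{2J}dv\le e^{O(N)}N^{-J}.\tag{6.2}$$

Call a family of sequences *regular* if it is analytic near the disc $|v|\le\frac12$ with respect to $\|\cdot\|_*$. By (6.2), regular families may be replaced below by their Taylor polynomials of degree $2J-1$, at a total cost of at most $e^{-N}$. The family $(r+v)^d=\sum_j\binom djr^{d-j}v^j$ is regular by (6.1) with $L=1$.

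*Step 2: The case $d<0$.* Let $\tilde g(j)=(j+v)^d\mathbf 1_{\{j\ge1\}}$ and $\tilde q_r(v)=\sum_j(\tilde g(j)-\tilde g(j-r))^2$. For $r\ge1$,

$$q_r(v)+K_H^2r^{2d+1}=2v^{2d}-2v^d(r+v)^d+\tilde q_r(v).$$

We have $S_{\tilde q}(\xi)=U(\xi)U(-\xi)$, where $U(\xi)=\sum_j(\tilde g(j)-\tilde g(j-1))e^{\mathrm ij\xi}$. The coefficients of $U$ are $O(j^{d-1})$ and sum to zero. Hence $|U(\xi)|\lesssim|\xi|^{-d}$, uniformly for complex $|v|\le\frac34$, and $\tilde q$ is regular.

Choose $\int\psi(v)v^{j+d}dv=-\mathsf c_j/2$ for $j<J$, and let all other moments vanish. This $\psi$ has the required properties.

*Step 3: The case $d>0$.* The family $\tilde p_r(v)=\sum_{1\le j<r}(j+v)^d$ has second differences $O(r^{d-1})$ and is thus regular. For $r\ge1$,

$$p_r(v)+\frac{r^{d+1}}{d+1}=\tilde p_r(v)+\begin{cases}v^d,&0<v<\epsilon,\\(r+v)^d,&-\epsilon<v<0.\end{cases}$$

Apply Step 1 on each side of $0$ to obtain $\psi$ with

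$$\int_{-\epsilon}^0\psi(v)v^jdv=\mathsf c_j=-\int_0^\epsilon\psi(v)v^jdv\quad(j<2J),\qquad\int_0^\epsilon\psi(v)v^ddv=0,$$

where $\mathsf c_j=0$ for $j\ge J$. Then $\psi$ has mean zero and annihilates $v^d$ and the Taylor polynomial of $\tilde p$. The term $(r+v)^d$ produces $x^dP(1/x)$. ∎

### 6.4 Choice of the hypotheses

If $\alpha<\alpha_H$, take

$$N=\Big\lfloor\frac{\alpha_H-\alpha}{100}\cdot\frac{\log n}{\log\log n}\Big\rfloor,\qquad\text{so that}\qquad N^{50N}\le n^{(\alpha_H-\alpha)/2}.$$

If $\alpha\ge\alpha_H$, take instead $L=1$, $P_\beta=0$ and $\psi=0$. The bound of Lemma 6.2 then follows directly from (6.1), or from $S_D=1$ when $\beta=1$. In both cases, $\delta=L/n$ has the order in (1.2).

Write $f(\tau)=\sum_k\vartheta_k\tau^{kd}$, use primes for the parameters of $\mathbb P_1$, and fix a small $\kappa>0$. Parameters that are not mentioned are left unchanged.

*Case 1: $\Theta_k$ with $k\ne k_*$ and $kd<2h-\frac12$.* Put $\vartheta_k'=\vartheta_k+\kappa\varepsilon(\delta)\delta^{-kd}$, which is the required separation. With $\beta=1+kd$, the sequence $n^{2h}\tau f(\tau)$ changes by

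$$\kappa L^{2h+1/2}n^{-1/2}x^\beta .$$

By (2.1), the oscillation under $\mathbb P_0$ contributes a fixed multiple of $n^{\alpha_H-1/2}\int_0^1\psi\,\mathfrak a_r$. Take $\psi$ from Lemma 6.3 for $P=P_\beta$, multiplied by the matching factor, which is of order $\kappa L^{2h+1/2}n^{-\alpha_H}$. Lemmas 6.1(b), 6.2 and 6.3 give

$$|\!|\!|\bar\Sigma_1-\bar\Sigma_0|\!|\!|\lesssim\kappa L^{2h+1/2}\big(L^{-2h-1/2}+e^{-N}\big)\lesssim\kappa,$$

where the term $e^{-N}$ is absent if $L=1$.

The Lipschitz constant and the supremum of $\psi$ are $O(L^2n^{-(\alpha_H+\alpha)/2})$. So the $\alpha$-Hölder norm of $t\mapsto\psi(-nt)$ tends to zero, and both models belong to $\mathcal P_n$. By Lemma 6.1(c), $|\!|\!|\Sigma_1-\Sigma_0|\!|\!|\le\frac12$ for small $\kappa$ and large $n$.

*Case 2: $H$ and $\Theta_{k_*}$.* Put $d'=d+\kappa\delta^{\alpha_H}$ and $\vartheta'_{k_*}=\vartheta_{k_*}\delta^{k_*(d-d')}$. This changes $H$ by $\kappa\delta^{\alpha_H}$ and $\Theta_{k_*}$ by an amount of exact order $\delta^{\alpha_H}\log n$.

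With $\beta=1+k_*d$ and $\beta'=1+k_*d'$, the term $k=k_*$ of $n^{2h}\tau f(\tau)$ changes by

$$k_*\vartheta_{k_*}\kappa L^{2h+1/2}n^{-1/2}\,\frac{x^{\beta'}-x^\beta}{\beta'-\beta}.$$

We compensate it as in Case 1, using $P=(P_{\beta'}-P_\beta)/(\beta'-\beta)$. By Cauchy's estimate, the bounds of Lemma 6.2 hold for this difference quotient.

One other term of $f$ changes. If $d<0$, it is the term $k=1$. By Lemma 6.1(b) and (6.1), its contribution to the norm is

$$O\big(n^{1/2+d}|d'-d|\log n\big)=o(1).$$

If $d>0$, it is the term $k=2$. It changes the entries of $\bar\Sigma$ by $O(|d'-d|\,n^{-2d}(1+|i-j|)^{2d-1}\log n)$. Its squared Frobenius norm is therefore

$$O\big(\delta^{1-2d}(n^{1-4d}+1)\log^3n\big)=o(1).$$

We conclude as in Case 1.

*Case 3: $C$ for $H\le\frac14$, and $\Pi$ for $H\ge\frac34$.* Take $\psi=0$ and increase the parameter by $\kappa\varrho_n$.

For $C$, we have $\Sigma_1-\Sigma_0=\kappa\varrho_nn^{2h-1}I$. By Lemma 6.1(a),

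$$|\!|\!|\Sigma_1-\Sigma_0|\!|\!|^2\lesssim\kappa^2\varrho_n^2n^{4h-2}\operatorname{tr}W^2\lesssim\kappa^2\varrho_n^2n^{4h-1}\sum_{r\le n}r^{-4h}\lesssim\kappa^2 .$$

For $\Pi$, we have $\varphi_1\ge0$, so the entries of $\Sigma_1-\Sigma_0$ lie between $0$ and $\kappa\varrho_nn^{-2d}\Gamma_H(i-j)$. Hence

$$|\!|\!|\Sigma_1-\Sigma_0|\!|\!|^2\lesssim\kappa^2\varrho_n^2n^{1-4d}\sum_{r\le n}r^{4d-2}\lesssim\kappa^2 .$$

The three cases cover all entries of Table 1. ∎
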